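\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact canonical quantization of Yang--Mills theories on\\ discrete Lorentzian space-time lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a canonical formulation and quantization of Yang--Mills theory discretized in space and in Lorentzian time, for every compact connected gauge group. Di Bartolo, Gambini and Pullin did this for Maxwell theory, with an evolution that exists only for bounded electric fields. Their starting point, the Wilson action, is now known to give a non-unitary transfer matrix, and its unitary replacements are defined by divergent series. We use a real action in closed form. For $U(N)$, $SO(N)$ and $Sp(N)$ its timelike plaquette term is the logarithm of a determinant. For the other groups, including $SU(N)$, it contains one auxiliary angle per positive root. The action generates a canonical transformation of the whole phase space that preserves Gauss' law. The unitary operator that implements it equals the Lorentzian transfer matrix of the same action, at every coupling and lattice spacing. Amplitudes are integrals of continuous functions over a compact contour, with no infinite sums and no regulator to remove. The evolution converges to that of Kogut and Susskind at second order in the time step.
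\end{abstract}
\maketitle

\section{Introduction}

A gauge theory on a Lorentzian space-time lattice can be read in three ways: a) as a classical evolution scheme, b) as a quantum system that advances by a unitary operator, c) as a sum over histories. One would like a single discrete action to produce all three, and the three to agree.

Di Bartolo, Gambini and Pullin \cite{DGP} proposed a method to this end. The discrete Lagrangian is used as the generating function of a canonical transformation, the constraints are required to be preserved, and the transformation is represented by a unitary operator. They treated Yang--Mills theory with continuous time and Maxwell theory with discrete time, and compared the outcome with the transfer matrix. The constraint analysis was later made systematic \cite{DGPP,DiHo}.

For gauge fields the construction is incomplete even in the Abelian case. The Maxwell evolution of \cite{DGP} contains $\sin^{-1}(a_0E/a)$, where $a_0$ and $a$ are the spacings in time and space. This is not real for $|E|>a/a_0$, whereas the quantum electric field takes all integer values.

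The same difficulty has appeared in the path integral. Hoshina, Fujii and Kikukawa \cite{HFK} observed that the Lorentzian Wilson action does not give a unitary theory. They, and then Kanwar and Wagman \cite{KW}, replaced the plaquette weight by series that restore unitarity but diverge. To our knowledge the best result for $SU(N)$ is that of \cite{KW}. It makes the path integral converge while keeping an infinite sum on each timelike plaquette, by choosing contours that depend on the summation indices. One has thus had to choose between an ordinary real action and a unitary evolution.

In this paper we show that one can have both. For any compact connected group, on a finite spatial lattice of any dimension, we give a real, local, gauge invariant action in closed form with the following properties.
\begin{enumerate}
\item It generates a canonical transformation defined on all of phase space. Gauss' law is first class and is preserved, and the timelike holonomies stay free.
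\item The transformation is quantized by an explicit unitary operator $\hat F$. For $U(N)$, $SO(N)$ and $Sp(N)$, hence for $U(1)$ and $SU(2)=Sp(1)$, the Heisenberg equations are the classical lattice equations in symmetric ordering, and they fix $\hat F$ up to a phase.
\item $\hat F$ is exactly the transfer matrix of the weight $e^{iS}$, with an explicit local measure that is independent of the coupling and the spacings. Amplitudes between spin network states are absolutely convergent integrals over one compact contour.
\item As $a_0\to0$ at fixed spatial lattice, the evolution tends to that of the Kogut--Susskind Hamiltonian, with error $O(a_0^2)$ on smooth states.
\end{enumerate}
Unitarity alone is easy to obtain by splitting the Hamiltonian. What is new is that properties 1--3 hold exactly for one elementary action.

Section II deals with a single link, that is, a particle on the group with discrete time. Section III treats Yang--Mills and Maxwell theories, and section IV their path integral. We close with a discussion of what remains open.

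\section{Mechanics on a compact group with discrete time}

We set $\hbar=1$. Let $G$ be a compact connected group of unitary matrices with Lie algebra $\mathfrak g$ and inner product $X\cdot Y=-\kappa\,{\rm Tr}(XY)$, with $\kappa>0$ fixed below. The phase space consists of pairs $(U,E)\in G\times\mathfrak g$, with symplectic potential $E\cdot\xi$, where $\xi=dU\,U^{-1}$. Following \cite{DGP}, a discrete Lagrangian defines the evolution as a type 1 generating function,
\begin{equation}
dL(n,n+1)=E_{n+1}\cdot\xi_{n+1}-E_n\cdot\xi_n .\label{gen}
\end{equation}

The Hilbert space is $L^2(G)$. For an orthonormal basis $\tau_a$ of $\mathfrak g$ we put $\hat E_a\psi(U)=-i\,\partial_z\psi(e^{z\tau_a}U)|_{z=0}$ and $\hat C=\sum_a\hat E_a^2$. We regard weights and roots as elements of a Cartan subalgebra $\mathfrak t$, so that $e^\theta$ acts on the weight $\omega$ by $e^{i\omega\cdot\theta}$. The matrix elements of the irreducible representation of highest weight $\lambda$ span a subspace ${\cal H}_\lambda$, and $L^2(G)=\oplus_\lambda{\cal H}_\lambda$. On ${\cal H}_\lambda$ the operator $\hat C$ equals
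\begin{equation}
C_\lambda=|\Lambda|^2-|\rho|^2,\qquad \Lambda\equiv\lambda+\rho,
\end{equation}
where $\rho$ is half the sum of the positive roots. For these facts and Weyl's formulas see \cite{BtD}.

\subsection{Summary of previous results}

The problem can be seen in a rotor, $U=e^{i\varphi}$. The Wilson choice is $L=-\frac b2\cos(\varphi_{n+1}-\varphi_n)$, where $b>0$ is twice the moment of inertia divided by the time step. It gives the momentum $\frac b2\sin(\varphi_{n+1}-\varphi_n)$, so data with momentum larger than $b/2$ cannot be evolved. This is the origin of the arcsine in \cite{DGP}. The kernel $e^{iL}$ has eigenvalues proportional to $(-i)^kJ_k(b/2)$, which tend to zero for large $k$.

No regular action does better. Let $L=s(U_{n+1}U_n^{-1})$. If $s$ is continuously differentiable on $G$, the momenta in (\ref{gen}) are bounded. If a weight $K$ is integrable on $G$, convolution with $K$ has norm at most $\|K\|_1$. Approximating $K$ by finite sums of matrix elements then shows that the operator is compact, so it is not unitary. Both the action and the weight must therefore be singular somewhere. For the weight this was stressed in \cite{KW}.

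The unitary weights in the literature are obtained by prescribing their eigenvalues. Reference \cite{HFK} continues to real time the eigenvalues of the Euclidean Wilson kernel. Reference \cite{KW} takes $e^{-iC_\lambda/b}$, the continuation of the heat kernel \cite{MeOn}, whose weight is a divergent sum over the infinitely many geodesics between two points. Alternatively one keeps the Wilson action and tilts time into the complex plane \cite{Mats,BHM}. The tilt can then be removed only after the time step has gone to zero. For operator difference equations, Bender and Sharp \cite{BeSh} found that the finite element rule preserves the Heisenberg algebra. Its extension to spins required writing them in terms of oscillators \cite{Bender}.

Several of our ingredients are known in other settings. Bobenko and Suris \cite{BoSu} used a logarithmic Lagrangian on $SU(2)$ for the classical discrete top. Powers of determinants serve as Euclidean plaquette weights in \cite{BuZi}. The one-link operator of section II\,B is known in representation theory as a Knapp--Stein intertwiner \cite{KnSt} for $U(N,N)$, $O(N,N)$ or $Sp(N,N)$, and so is its unitarity. Neretin \cite{Ner} computed the character expansions of such kernels, and the recursion for their eigenvalues is of the kind found by Branson, \'Olafsson and \O rsted \cite{BOO}. To our knowledge these operators have not been used as the time evolution of a gauge theory, and the construction of section II\,C, which reaches $SU(3)$ and all other compact groups, is new. We derive below all the properties of these operators that we need.

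\subsection{Canonical formulation and quantization for $U(N)$, $SO(N)$ and $Sp(N)$}

We take $\kappa=1$ for $U(N)$, and $\kappa=1/2$ for $SO(N)$ and $Sp(N)\subset U(2N)$. Then $\mathfrak t$ has an orthonormal basis $v_1,\dots,v_m$ such that $e^\theta$, with $\theta=\sum_j\phi_jv_j$, has eigenvalues $e^{i\phi_j}$ in the first case and $e^{\pm i\phi_j}$ in the others. For $SO(2m+1)$ there is an additional eigenvalue $1$. The numbers $v_j\cdot\lambda$ are integers.

For $W$ conjugate to $e^\theta$, with $|\phi_j|\le\pi$, we define
\begin{equation}
D(W)=\Big|\det\frac{1+W}{2}\Big|^{\kappa}=\prod_j\cos\frac{\phi_j}2,\qquad s(W)=-2b\log D(W).\label{action}
\end{equation}
The Lagrangian is $L=s(W)$ with $W=U_{n+1}U_n^{-1}$. Near the identity $s=\frac b4|\theta|^2+O(|\theta|^4)$, as for the Wilson action.

To find the momenta we use $W(1+W)^{-1}=\frac12+\frac12\frac{W-1}{W+1}$ and ${\rm Re\,Tr}(dW\,W^{-1})=0$, which give
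\begin{equation}
ds=-2b\kappa\,{\rm Re\,Tr}\big[dW(1+W)^{-1}\big]=b\,\frac{W-1}{W+1}\cdot\big(dW\,W^{-1}\big).
\end{equation}
Here $dW\,W^{-1}=\xi_{n+1}-W\xi_nW^{-1}$. For these groups the Cayley transform $W\mapsto(W-1)/(W+1)$ is a bijection from the set $D\ne0$ onto $\mathfrak g$. Since it commutes with $W$, equation (\ref{gen}) yields $E_{n+1}=E_n=b(W-1)/(W+1)$, that is,
\begin{equation}
E_{n+1}=E_n,\qquad U_{n+1}=w(E_n)\,U_n,\qquad w(E)=\frac{b+E}{b-E}.\label{map}
\end{equation}
Every initial datum has exactly one successor and one predecessor, so this is a canonical transformation of the whole phase space. The equation for $U$ can be written in polynomial form,
\begin{equation}
U_{n+1}-U_n=\frac1b\,E\,(U_{n+1}+U_n).\label{trap}
\end{equation}

We now quantize. The symmetric ordering of the product $EU$ is
\begin{equation}
\hat E\circ\hat U\equiv\frac12\sum_a\tau_a\big(\hat E_a\hat U+\hat U\hat E_a\big)=\frac i2\,[\hat C,\hat U],\label{circ}
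\end{equation}
where we used $[\hat E_a,\hat U]=-i\tau_a\hat U$. We look for a unitary $\hat T$ that commutes with the translations generated by $\hat E$, and such that $\hat U'=\hat T^\dagger\hat U\hat T$ obeys
\begin{equation}
\hat U'-\hat U=\frac1b\,\hat E\circ(\hat U'+\hat U).\label{qtrap}
\end{equation}
Equation (\ref{circ}) then also holds for $\hat U'$. For the block that takes ${\cal H}_\lambda$ to ${\cal H}_{\lambda'}$, equation (\ref{qtrap}) is therefore equivalent to
\begin{equation}
\hat U'_{\lambda'\lambda}=\frac{b+iy}{b-iy}\,\hat U_{\lambda'\lambda},\qquad y=\tfrac12(C_{\lambda'}-C_\lambda).\label{block}
\end{equation}

To solve this condition we introduce the even function
\begin{equation}
\gamma(x)=\frac1{\Gamma(\frac12+\nu+x)\,\Gamma(\frac12+\nu-x)},\qquad\nu=-ib.\label{gamma}
\end{equation}
It has no real zeros, and $\Gamma(z+1)=z\Gamma(z)$ gives
\begin{equation}
\frac{\gamma(x+1)}{\gamma(x)}=\frac{b-i(x+\frac12)}{b+i(x+\frac12)}.\label{rec}
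\end{equation}
We define $\hat T$ to act on ${\cal H}_\lambda$ as the number
\begin{equation}
c_\lambda=\prod_{j=1}^m\frac{\gamma(v_j\cdot\Lambda)}{\gamma(v_j\cdot\rho)}.\label{eig}
\end{equation}
Since $v_j\cdot\lambda$ is an integer, $c_\lambda$ is a finite product of phases of the form (\ref{rec}). Hence $\hat T$ is unitary. It commutes with left and right translations and preserves smooth functions.

The block $\hat U_{\lambda'\lambda}$ vanishes unless $\lambda'-\lambda$ is a weight of the defining representation, and these are among $0$ and $\pm v_j$. If $\lambda'=\lambda$ then $y=0$ and (\ref{block}) holds. If $\lambda'=\lambda\pm v_j$ then $y=x+\frac12$ with $x=\pm v_j\cdot\Lambda$, and
\begin{equation}
\overline{c_{\lambda'}}\,c_\lambda=\frac{\gamma(x)}{\gamma(x+1)}=\frac{b+iy}{b-iy}.
\end{equation}
This proves (\ref{qtrap}).

The solution is unique up to a phase. Indeed (\ref{block}) fixes $\hat U'$, so for a second solution $\hat T_1$ the unitary $\hat T_1\hat T^\dagger$ commutes with the entries of $\hat U$ and their adjoints. By the Stone--Weierstrass theorem it commutes with multiplication by any continuous function, and is thus itself a multiplication operator. Since it commutes with translations it is constant.

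\subsection{Canonical formulation and quantization for an arbitrary compact group}

The Cayley transform does not take $\mathfrak{su}(3)$ into $SU(3)$, so other groups need a different action. Let $G$ be simple. We now let $v_1,\dots,v_m$ be all the positive coroots $2\alpha/|\alpha|^2$. They are in general not independent, but they share three properties with the previous $v_j$:
\begin{itemize}
\item[(i)] $v_j\cdot\lambda$ is an integer for every weight $\lambda$;
\item[(ii)] the Weyl group permutes them up to sign;
\item[(iii)] $\sum_j(v_j\cdot x)^2=|x|^2$ for $x\in\mathfrak t$.
\end{itemize}
In (iii) both sides are Weyl invariant and hence proportional, and we choose $\kappa$ to make them equal. For $SU(N)$ this gives $\kappa=1/N$.

We introduce auxiliary variables $k\in G$ and $\phi_j\in(-\pi,\pi)$, and take the Lagrangian and holonomic constraint
\begin{equation}
s=-2b\sum_{j=1}^m\log\cos\frac{\phi_j}2,\qquad U_{n+1}U_n^{-1}=W\equiv k\,e^{\theta}k^{-1},\qquad\theta=\sum_j\phi_jv_j.\label{action2}
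\end{equation}
This has the same form as (\ref{action}), and reduces to it for $SU(2)$. For $SU(3)$ there are three angles, one more than the rank.

We impose (\ref{gen}) with $U_n$, $k$ and $\phi$ as independent variables. With $\zeta=dk\,k^{-1}$ one has
\begin{equation}
\xi_{n+1}=W\xi_nW^{-1}+\zeta-W\zeta W^{-1}+k\,d\theta\,k^{-1}.
\end{equation}
The coefficient of $\zeta$ says that $E_{n+1}$ commutes with $W$. That of $\xi_n$ then gives $E_n=E_{n+1}\equiv E$, and that of $d\phi_j$ gives
\begin{equation}
b\tan\frac{\phi_j}2=v_j\cdot x,\qquad x=k^{-1}Ek .
\end{equation}
Call $W$ regular if the elements of $\mathfrak g$ that commute with it are just $k\mathfrak tk^{-1}$. In that case $x\in\mathfrak t$, and the evolution is $E_{n+1}=E_n$, $U_{n+1}=w(E_n)U_n$ with
\begin{equation}
w(E)=k\exp\Big[\sum_j2\arctan\Big(\frac{v_j\cdot x}b\Big)v_j\Big]k^{-1}.\label{map2}
\end{equation}
On the non-regular elements, a set of measure zero, $(k,\phi)$ degenerate as polar coordinates do at the origin. There we keep only the solutions with $x\in\mathfrak t$. This is the extension by continuity: by (iii) each root of the exponent in (\ref{map2}) is a nonconstant analytic function of $x$, so $w(E)$ is regular for a dense set of $E$.

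To see that the map is smooth and canonical everywhere, consider
\begin{equation}
h(x)=\sum_j\int_0^{v_j\cdot x}2\arctan(y/b)\,dy .
\end{equation}
By (ii) it is Weyl invariant. A smooth Weyl invariant function on $\mathfrak t$ extends to a smooth conjugation invariant function on $\mathfrak g$ \cite{Dadok}. Then $w(E)=\exp\nabla h(E)$, and the evolution is the time one flow of the Hamiltonian $h(E)$. By (iii), $w(E)=\exp(2E/b+O(b^{-3}))$, which is the correct continuum behavior. For $SU(N)$, if $E$ has eigenvalues $ix_p$, then $w(E)$ has the same eigenvectors and the eigenvalues
\begin{equation}
\prod_{q\ne p}\frac{Nb+i(x_p-x_q)}{Nb-i(x_p-x_q)},
\end{equation}
whose product over $p$ is one.

We define the quantum evolution by (\ref{eig}) with the new $v_j$. It is unitary by (i). To compare it with the classical map, take a weight $\omega$ of any representation and put $n_j=v_j\cdot\omega$. Classically, in the frame where $E=x\in\mathfrak t$, the weight $\omega$ component of $U$ is multiplied in one step by
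\begin{equation}
\prod_j\Big(\frac{b+i\,v_j\cdot x}{b-i\,v_j\cdot x}\Big)^{n_j}.
\end{equation}
By (\ref{rec}), the block of $\hat U$ from ${\cal H}_\lambda$ to ${\cal H}_{\lambda+\omega}$ is multiplied by
\begin{equation}
\frac{c_\lambda}{c_{\lambda+\omega}}=\prod_j\prod_{q=1}^{|n_j|}\frac{b+iy_{jq}}{b-iy_{jq}},\qquad y_{jq}={\rm sgn}(n_j)\,v_j\cdot\Lambda+q-\tfrac12 .\label{heis2}
\end{equation}
This is the classical rational function with $x$ replaced by its quantum value $\Lambda$. The shifts $q-\frac12$ specify the factor ordering.

Finally, any compact connected group is the quotient of a product of circles and simple groups by a finite central subgroup. We apply the construction to each factor, with its own inner product and, if desired, its own $b$. The classical map and $\hat T$ commute with central translations, so they descend to the quotient.

\subsection{The transfer matrix}

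We have obtained $\hat T$ without reference to the weight $e^{is}$. We now show that this weight is its kernel, treating both families together. Let $p$ be the number of positive roots, and put
\begin{equation}
\varpi(x)=\prod_{\alpha>0}\alpha\cdot x,\qquad\delta(\theta)=\prod_{\alpha>0}\sin\frac{\alpha\cdot\theta}2,\qquad t_j=\tan\frac{\phi_j}2 .
\end{equation}
We define a polynomial of degree $p$ by $Q(y)=\varpi(\sum_jy_jv_j)$ in the case of section II\,B, and by $Q(y)=y_1\cdots y_m$ in that of section II\,C. In both cases
\begin{equation}
Q(v_1\cdot x,\dots,v_m\cdot x)={\rm const}\;\varpi(x),\label{Q}
\end{equation}
with a nonzero constant. The measure will be
\begin{equation}
\mu(\phi)=\frac{\delta(\theta)\,Q(t)}{\prod_j\cos(\phi_j/2)}.\label{mu}
\end{equation}
It is real, even under $\phi\to-\phi$, and independent of $b$. We let $\nu$ be complex for the moment. For large ${\rm Re}\,\nu$ we set
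\begin{equation}
I_\nu[\Phi]=\int_{[-\pi,\pi]^m}d\phi\;\mu(\phi)\prod_j\cos^{2\nu}\frac{\phi_j}2\int_Gdk\;\Phi(ke^\theta k^{-1}).\label{I}
\end{equation}
At $\nu=-ib$ the product of cosines is $e^{is}$.

For the groups of section II\,B this measure has a familiar meaning. The positive roots are among $v_i\pm v_j$, $v_j$ and $2v_j$, and
\begin{equation}
t_i\pm t_j=\frac{\sin\frac{\phi_i\pm\phi_j}2}{\cos\frac{\phi_i}2\cos\frac{\phi_j}2},\qquad t_j=\frac{\sin\frac{\phi_j}2}{\cos\frac{\phi_j}2},\qquad2t_j=\frac{\sin\phi_j}{\cos^2\frac{\phi_j}2}.
\end{equation}
Hence $Q(t)=\delta\,D^{1-n_G}$ and $\mu=\delta^2D^{-n_G}$, where $n_G=N$, $N-1$, $2N+1$ for $U(N)$, $SO(N)$, $Sp(N)$. Weyl's integration formulas give $dW\propto\delta^2d\phi\,dk$ and $dE\propto Q(t)^2dt\,dk\propto D^{-2n_G}dW$. The weight with respect to Haar measure is therefore
\begin{equation}
D(W)^{-n_G-2ib}\;\propto\;\Big|\frac{dE}{dW}\Big|^{1/2}e^{is(W)},\label{VV}
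\end{equation}
the Van Vleck kernel of the unique classical path.

As required by section II\,A, the integral (\ref{I}) is singular at $\nu=-ib$. The singularities are end point powers, and a standard contour removes them. Let $\cal C$ be a figure eight that starts at $0$, turns once counterclockwise around $\pi$ and then once clockwise around $-\pi$, and encloses no other zero of $\cos(\phi/2)$. Any power of $\cos(\phi/2)$ returns to its initial value along $\cal C$. For $\Phi$ holomorphic on the complexified group $G_{\mathbb C}$, let $J_\nu[\Phi]$ be (\ref{I}) with each $\phi_j$ integrated over $\cal C$. This is an entire function of $\nu$. For large ${\rm Re}\,\nu$ we may flatten $\cal C$ onto the interval, which is then traversed once in each direction on branches that differ by $e^{4\pi i\nu}$. Thus
\begin{equation}
J_\nu[\Phi]=(1-e^{4\pi i\nu})^m\,I_\nu[\Phi].\label{J}
\end{equation}
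Up to a constant, $J_{-ib}$ is the Hadamard finite part of the real integral.

The evaluation rests on the following identity for $u=\prod_j\cos^{2\nu-1}(\phi_j/2)$:
\begin{equation}
Q(\partial_\phi)\,u=B(\nu)\,Q(t)\,u,\label{key}
\end{equation}
where $B$ is a polynomial with only real zeros. To prove it, note that in one variable
\begin{equation}
\partial_\phi\big[t^r\cos^{2\nu-1}\tfrac\phi2\big]=\Big[\big(\tfrac{r+1}2-\nu\big)t^{r+1}+\tfrac r2\,t^{r-1}\Big]\cos^{2\nu-1}\tfrac\phi2 .
\end{equation}
The case $r=0$ proves (\ref{key}) for $Q=y_1\cdots y_m$, with $B=(\frac12-\nu)^m$. By induction, $\partial_\phi^r$ multiplies $\cos^{2\nu-1}(\phi/2)$ by a polynomial $P_r(t)$ of parity $(-1)^r$, with top term $t^r\prod_{q=1}^r(\frac q2-\nu)$. For the groups of section II\,B, $Q(y)$ is a constant times the Vandermonde determinant $\det(y_j^{r_i})$. The exponents are $r_i=i-1$ for $U(m)$, $r_i=2i-2$ for $SO(2m)$, and $r_i=2i-1$ for $SO(2m+1)$ and $Sp(m)$. Then $Q(\partial_\phi)u$ is the same constant times $u\det(P_{r_i}(t_j))$. In each case the lower terms of $P_{r_i}$ are removed by subtracting earlier rows. This gives (\ref{key}), with $B$ the product of the top coefficients.

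We apply this to a character. Weyl's formula reads
\begin{equation}
(2i)^p\,\delta(\theta)\,\chi_\lambda(e^\theta)=\sum_\sigma{\rm sgn}(\sigma)\,e^{i\sigma\Lambda\cdot\theta},
\end{equation}
where $\sigma$ runs over the Weyl group. We insert it and (\ref{key}) in (\ref{I}) and integrate by parts. For large ${\rm Re}\,\nu$ there are no boundary terms, and
\begin{equation}
B(\nu)I_\nu[\chi_\lambda]=\big(-\tfrac12\big)^p\sum_\sigma{\rm sgn}(\sigma)\,Q(v_1\cdot\sigma\Lambda,\dots,v_m\cdot\sigma\Lambda)\prod_j\int_{-\pi}^\pi d\phi\,\cos^{2\nu-1}\frac\phi2\;e^{i\phi\,v_j\cdot\sigma\Lambda}.
\end{equation}
The last factors are Cauchy's beta integral \cite{DLMF},
\begin{equation}
\int_{-\pi}^\pi d\phi\,\cos^{2\nu-1}\frac\phi2\;e^{ix\phi}=4^{1-\nu}\pi\,\Gamma(2\nu)\,\gamma(x),
\end{equation}
with $\gamma$ given by (\ref{gamma}) at the current value of $\nu$. All the terms in the sum are equal, because of (ii), (\ref{Q}), the evenness of $\gamma$ and $\varpi(\sigma\Lambda)={\rm sgn}(\sigma)\varpi(\Lambda)$. Therefore
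\begin{equation}
J_\nu[\chi_\lambda]={\rm const}\;\frac{\big[(1-e^{4\pi i\nu})\,4^{-\nu}\,\Gamma(2\nu)\big]^m}{B(\nu)}\;\varpi(\Lambda)\prod_j\gamma(v_j\cdot\Lambda).
\end{equation}
By analyticity this holds at $\nu=-ib$, where no factor vanishes or diverges. We write $J=J_{-ib}$ and $Z=J[1]\ne0$. The dimension of the representation is $d_\lambda=\varpi(\Lambda)/\varpi(\rho)$, so
\begin{equation}
J[\chi_\lambda]/Z=d_\lambda\,c_\lambda .
\end{equation}

The functional $J$ is invariant under conjugation and under $W\to W^{-1}$. By Schur's lemma, $J/Z$ applied to the matrix that represents $W^{-1}$ gives $c_\lambda$ times the identity. For $\psi\in{\cal H}_\lambda$ we have thus shown
\begin{equation}
(\hat T\psi)(U)=\frac1Z\oint_{{\cal C}^m}d\phi\int_Gdk\;\mu(\phi)\,e^{is}\;\psi(W^{-1}U),\qquad W=ke^\theta k^{-1}.\label{kernel}
\end{equation}
Both sides commute with right translations, and hence with the projectors on the ${\cal H}_\lambda$. So (\ref{kernel}) holds for every $\psi$ holomorphic on $G_{\mathbb C}$, and its right hand side is again holomorphic. The canonical evolution operator and the transfer matrix are the same operator, for every $b>0$.

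\section{Yang--Mills and Maxwell theories with discrete space and time}

\subsection{Canonical formulation and quantization of Yang--Mills theory}

We consider a finite periodic cubic lattice with $d$ spatial dimensions. As in \cite{DGP}, the spatial link $l$ goes from the vertex $\bullet l$ to the vertex $l\bullet$ and carries the holonomy $U_{l,n}$, and the timelike link at the vertex $v$ carries $V_{v,n}$. Each link is counted once. The timelike plaquettes are
\begin{equation}
W_{l,n}=U'_l\,U_{l,n}^{-1},\qquad U'_l=V_{\bullet l,n}\,U_{l,n+1}\,V_{l\bullet,n}^{-1}.\label{plaq}
\end{equation}
The action is $S=\sum_nL(n,n+1)$, with
\begin{equation}
L(n,n+1)=\sum_ls_{l,n}-\frac{a_0}2\big[{\cal V}(U_n)+{\cal V}(U_{n+1})\big],\qquad b=\frac{2a^{d-2}}{g^2a_0}.\label{YM}
\end{equation}
Here $s_{l,n}$ is (\ref{action}) or (\ref{action2}) for the plaquette $W_{l,n}$, and $g$ is the coupling. For the spatial plaquettes we keep the Wilson term,
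\begin{equation}
{\cal V}(U)=\frac{\kappa\,a^{d-4}}{2g^2}\sum_P{\rm Tr}\big(2-U_P-U_P^{-1}\big).
\end{equation}
We will only use that $\cal V$ is a real gauge invariant polynomial in the entries of the holonomies and their inverses. The action is gauge invariant if each auxiliary $k$ is multiplied on the left by the gauge transformation at $\bullet l$. We define the magnetic force $f_l$ by $d{\cal V}=-\sum_lf_l\cdot\xi_l$.

Let $\Pi_v$ be the momentum of $V_v$, and $\eta_v=dV_vV_v^{-1}$. The generating equation is
\begin{equation}
dL=\sum_l\big(E_{l,n+1}\cdot\xi_{l,n+1}-E_{l,n}\cdot\xi_{l,n}\big)+\sum_v\big(\Pi_{v,n+1}\cdot\eta_{v,n+1}-\Pi_{v,n}\cdot\eta_{v,n}\big).
\end{equation}
We trade $U_{n+1}$ for $U'$, and put $E'_l=V_{\bullet l,n}E_{l,n+1}V_{\bullet l,n}^{-1}$. From (\ref{plaq}),
\[
\xi'_l=\eta_{\bullet l,n}+V_{\bullet l,n}\,\xi_{l,n+1}V_{\bullet l,n}^{-1}-U'_l\,\eta_{l\bullet,n}\,U_l'^{-1},
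\]
and therefore
\begin{align}
\sum_lE_{l,n+1}\cdot\xi_{l,n+1}&=\sum_lE'_l\cdot\xi'_l-\sum_v{\cal G}_v(U',E')\cdot\eta_{v,n},\\
{\cal G}_v(U,E)&\equiv\sum_{\bullet l=v}E_l-\sum_{l\bullet=v}U_l^{-1}E_lU_l .
\end{align}
In the new variables neither $L$ nor the constraint in (\ref{action2}) contains $V$. It follows that
\begin{equation}
\Pi_{v,n+1}=0,\qquad\Pi_{v,n}=-{\cal G}_v(U',E').\label{pi}
\end{equation}
What remains is, for each link,
\[
ds_{l,n}=\big[E'_l-\tfrac{a_0}2f_l(U')\big]\cdot\xi'_l-\big[E_{l,n}+\tfrac{a_0}2f_l(U_n)\big]\cdot\xi_{l,n}.
\]
This is the problem solved in section II, and we get
\begin{equation}
{\cal E}_l=E_{l,n}+\frac{a_0}2f_l(U_n),\qquad U'_l=w({\cal E}_l)\,U_{l,n},\qquad E'_l={\cal E}_l+\frac{a_0}2f_l(U').\label{evol}
\end{equation}
The variables at $n+1$ follow from $(U',E')$ by the gauge transformation $V_n^{-1}$. Each of these four steps is a canonical transformation of the whole phase space. No bound on the electric field is needed.

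Let us examine the constraints. The first of (\ref{pi}) is primary, and its preservation requires ${\cal G}_v(U',E')=0$. Gauge invariance of $\cal V$ gives ${\cal G}_v(U,f(U))=0$, so the first and last steps of (\ref{evol}) do not change ${\cal G}_v$. Neither does the middle one, since $w({\cal E}_l)$ commutes with ${\cal E}_l$. The secondary constraint is therefore Gauss' law, ${\cal G}_v(U_n,E_n)=0$, and
\begin{equation}
{\cal G}_v(U_{n+1},E_{n+1})=V_{v,n}^{-1}\,{\cal G}_v(U_n,E_n)\,V_{v,n}.
\end{equation}
It is preserved for any $V_n$, so there are no further constraints and the $V$'s remain free. The ${\cal G}_v$ generate the gauge group and commute with the $\Pi_v$, which generate translations of the $V_v$. All the constraints are thus first class. This establishes property 1.

In the quantum theory the constraints say that wavefunctions are independent of $V$ and gauge invariant. The evolution operator is
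\begin{equation}
\hat F=\hat A\,\Big(\prod_l\hat T_l\Big)\hat A,\qquad\hat A=e^{-ia_0{\cal V}/2}.\label{F}
\end{equation}
Each factor is unitary, preserves smooth functions and commutes with gauge transformations. So $\hat F$ is unitary on the physical Hilbert space.

For the Heisenberg equations we take $V=1$. We have $\hat A^\dagger\hat E_l\hat A=\hat E_l+\frac{a_0}2f_l(\hat U)\equiv\hat{\cal E}_l$, while $\hat A$ commutes with $\hat U$ and $\hat T_l$ commutes with $\hat E$. For $U(N)$, $SO(N)$ and $Sp(N)$, conjugating (\ref{qtrap}) by $\hat A$ shows that $\hat U_{n+1}=\hat F^\dagger\hat U_n\hat F$ and $\hat E_{n+1}=\hat F^\dagger\hat E_n\hat F$ satisfy
\begin{equation}
\hat U_{l,n+1}-\hat U_{l,n}=\frac1b\,\hat{\cal E}_l\circ\big(\hat U_{l,n+1}+\hat U_{l,n}\big),\qquad\hat E_{l,n+1}=\hat{\cal E}_l+\frac{a_0}2f_l(\hat U_{n+1}).\label{heis}
\end{equation}
These are the classical equations (\ref{evol}), with no corrections. Conversely, if a unitary $\hat F_1$ implements (\ref{heis}), then $\hat A^\dagger\hat F_1\hat A^\dagger$ commutes with the $\hat E_l$ and solves (\ref{qtrap}) on each link. The uniqueness argument of section II\,B then gives $\hat F_1=\hat F$ up to a phase. For the other groups the first of (\ref{heis}) is replaced by the rule (\ref{heis2}) conjugated by $\hat A$. This establishes property 2.

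\subsection{The continuum time limit}

The expected limit is the evolution by the Kogut--Susskind Hamiltonian \cite{KoSu},
\begin{equation}
\hat H=\hat H_0+{\cal V},\qquad\hat H_0=\frac{g^2}{2a^{d-2}}\sum_l\hat C_l=\frac1{a_0b}\sum_l\hat C_l .
\end{equation}
The arguments of $\gamma$ in (\ref{eig}) are integers or half integers. For such an $x$, let $x_0\in\{0,\frac12\}$ differ from it by an integer. By (\ref{rec}),
\begin{equation}
\frac{\gamma(x)}{\gamma(x_0)}=\exp\Big[-2i\sum_y\arctan\frac yb\Big],\qquad y=x_0+\tfrac12,\;x_0+\tfrac32,\dots,|x|-\tfrac12 .
\end{equation}
We have $\sum2y=x^2-x_0^2$, $\sum y^3\le x^4/4$ and $|\arctan z-z|\le|z|^3/3$. The exponent therefore differs from $-i(x^2-x_0^2)/b$ by at most $x^4/6b^3$. Summing over $j$, and using (iii) and $|\rho|\le|\Lambda|$, we obtain
\begin{equation}
\big|c_\lambda-e^{-iC_\lambda/b}\big|\le\frac{|\Lambda|^4}{3b^3}.\label{bound}
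\end{equation}

Let $\|\psi\|_r$ be the Sobolev norm with $r$ derivatives. Since $b^{-1}$ is proportional to $a_0$, (\ref{bound}) shows that replacing $\prod_l\hat T_l$ by $e^{-ia_0\hat H_0}$ changes $\hat F\psi$ by $O(a_0^3\|\psi\|_4)$. Next, $\hat Ae^{-ia_0\hat H_0}\hat A\psi$ and $e^{-ia_0\hat H}\psi$ have the same Taylor expansion in $a_0$ through second order, and their third derivatives are $O(\|\psi\|_6)$. The error in one step is thus $O(a_0^3\|\psi\|_6)$.

Because $\hat H$ is elliptic, $\|\psi\|_6$ is equivalent to $\|\psi\|+\|\hat H^3\psi\|$, which $e^{-it\hat H}$ conserves. As $\hat F$ is unitary, the errors of $M$ steps at most add, and
\begin{equation}
\big\|\hat F^M\psi-e^{-it\hat H}\psi\big\|\le{\rm const}\;t\,a_0^2\,\|\psi\|_6,\qquad t=Ma_0,\quad a_0\le a .
\end{equation}
The constant depends on the spatial lattice, the group and $g$, but not on $a_0$ or $t$. By density, convergence at fixed $t$ holds for all states. This establishes property 4.

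\subsection{Maxwell theory and two dimensional Yang--Mills theory}

For $U(1)$, with $d=3$ and $g=1$, we have $b=2a/a_0$. We write $U=e^{i\varphi}$ and $V=e^{i\beta}$, and identify the electric field with a real number. The middle step of (\ref{evol}) becomes
\begin{equation}
\varphi_{l,n+1}=\varphi_{l,n}+\beta_{l\bullet,n}-\beta_{\bullet l,n}+2\arctan\frac{a_0{\cal E}_l}{2a}.
\end{equation}
The last term replaces the arcsine of \cite{DGP}. The two agree for weak fields, but this one is real for all fields. The timelike plaquette weight is $|\cos(\phi/2)|^{-1-2ib}$, and on a link with $r$ units of flux
\begin{equation}
c_r=\prod_{q=1}^{|r|}\frac{b-i(q-\frac12)}{b+i(q-\frac12)} .
\end{equation}

For $d=1$ there is no magnetic term. On a circle of $n_L$ links the physical states are the characters $\chi_\lambda$ of the total holonomy, and $\hat F^M$ multiplies them by $c_\lambda^{Mn_L}$. For the fundamental representation of $SU(3)$, for example,
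\begin{equation}
c_{\bf 3}=\frac{(b-\frac32i)(b-\frac52i)}{(b+\frac32i)(b+\frac52i)} .
\end{equation}
Now $b=2/(g^2aa_0)$. At fixed space-time area ${\cal A}=Mn_Laa_0$, the bound (\ref{bound}) gives $c_\lambda^{Mn_L}=e^{-ig^2C_\lambda{\cal A}/2}+O(a^2a_0^2)$. In this case the full continuum theory is recovered, for any ratio of the spacings.

\section{The Lorentzian path integral on the lattice}

We now assemble the sum over histories. Let $\psi$ be a wavefunction that extends holomorphically to complex holonomies, for instance a finite combination of spin networks. Then $\hat A\psi$ is also holomorphic, and (\ref{kernel}) applies to it link by link. So $\hat F\psi$ is holomorphic and the procedure can be repeated.

If we evaluate $\hat F\psi$ at $U'$ and integrate over the $V_{v,n}\in G$, we obtain $(\hat P\hat F\psi)(U_{n+1})$, where $\hat P$ is the projector on gauge invariant states. Since $\hat P$ commutes with $\hat F$, after $M$ steps we find, for any continuous $\psi'$,
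\begin{equation}
\langle\psi'|\hat P\hat F^M|\psi\rangle=\int dU_M\prod_{v,n}\int_G dV_{v,n}\prod_{l,n}\Big[\frac1Z\oint_{{\cal C}^m}d\phi_{l,n}\int_Gdk_{l,n}\;\mu(\phi_{l,n})\Big]\;\overline{\psi'(U_M)}\;e^{iS}\,\psi(U_0).\label{path}
\end{equation}
Here $n=0,\dots,M-1$, and $S$ is the action (\ref{YM}) continued along the contours. The earlier holonomies are obtained from $U_M$ by solving (\ref{plaq}),
\begin{equation}
U_{l,n}=k_{l,n}\,e^{-\theta_{l,n}}k_{l,n}^{-1}\;V_{\bullet l,n}U_{l,n+1}V_{l\bullet,n}^{-1}.
\end{equation}

The domain of (\ref{path}) is compact, and it does not depend on the coupling, the spacings or the states. The integrand is continuous on it, because $\cal C$ avoids the zeros of the cosines. The integral therefore converges absolutely and can be done in any order. Wilson loops are polynomials in the holonomies and their inverses, so they can be inserted without affecting convergence. The time step is real throughout, and no limit is taken. This establishes property 3.

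\section{Conclusions}

We have carried out the canonical program of \cite{DGP} for Yang--Mills theory with discrete space and Lorentzian time, for every compact connected gauge group. Only the timelike plaquette term of the Wilson action had to be changed. With the new term the classical evolution exists for all data, and its quantization is unitary and equals the transfer matrix at finite lattice spacing. Compared with the unitary theories of \cite{HFK,KW}, the divergent series is replaced by an elementary weight and the sum over contours by a single compact contour.

Some limitations should be stated. The weight is singular on the real domain, which we saw cannot be avoided. Outside $U(N)$, $SO(N)$ and $Sp(N)$ our action needs auxiliary angles, and we do not know whether they can be dispensed with. The convergence of (\ref{path}) does not solve the sign problem, and we have not studied its numerical use. The spatial continuum limit has been taken only in two space-time dimensions. Finally, our arguments use the compactness of the group, so Lorentzian gravity will require further work.

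\end{document}
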